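\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{\vspace{-1cm} Fractional coloring and clique minors in highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\maketitle

\begin{abstract}
Hadwiger's conjecture was recently disproved. Even the fractional chromatic number can exceed the order of the largest clique minor by a factor close to $3/2$, and the upper bound of Reed and Seymour on this factor is $2$. We show that this loss is caused entirely by the need to connect the branch sets. Every graph with fractional chromatic number $k$ has $(1-\epsilon)k$ disjoint, pairwise adjacent vertex sets, each inducing at most $O(\epsilon^{-6})$ components. We deduce that if the graph is $C(\epsilon)k$-connected, then it has a clique minor of order $(1-\epsilon)k$. The coefficient $1$ is best possible, and so is the linear order of the connectivity.
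\end{abstract}

\section{Introduction}

Two disjoint sets of vertices {\it touch} if some edge joins them. A {\it $K_q$ model} in a graph $G$ is a family of $q$ disjoint, connected, pairwise touching vertex sets, called {\it branch sets}. The {\it Hadwiger number} $h(G)$ is the largest $q$ for which $G$ has a $K_q$ model. Hadwiger conjectured in 1943 that $\chi(G)\le h(G)$ for every graph.

Two fractional weakenings of this conjecture have been studied. Reed and Seymour \cite{RS} replaced $\chi$ by the fractional chromatic number $\chi_f$, and proved that $\chi_f(G)\le 2h(G)$. Seymour and Fox (see \cite{Fox}) replaced $h$ by the fractional Hadwiger number $h_f\geq h$, and asked whether $\chi(G)\le h_f(G)$.

In 2026, OpenAI \cite{OA1} disproved Hadwiger's conjecture. Ryan \cite{Ry} refined the construction to obtain $n$-vertex graphs with independence number $2$ and Hadwiger number $(\frac13+o(1))n$. These graphs have $\chi_f\geq n/2$, so the first weakening is false. By a closing remark of \cite{Fox}, so is the second. In the other direction, Norin and Steiner \cite{NS} proved that $\chi=O(h)$, and Norin \cite{No} proved that $\chi\le 3h-2$. Wood \cite{Wo} conjectures that the factor $2$ of Reed and Seymour can be lowered to $3/2$. In view of the counterexamples, it is natural to ask when the coefficient $1$ predicted by Hadwiger is correct, and what goes wrong when it is not.

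The classes of an optimal coloring touch pairwise, but they may be huge and are not connected. We measure how far from connected the branch sets must be allowed to be.

\begin{definition}
A {\it $c$-split model} of order $q$ in $G$ is a family of $q$ disjoint, nonempty, pairwise touching vertex sets, each inducing at most $c$ components. The largest such $q$ is denoted by $\psi_c(G)$.
\end{definition}

Thus $\psi_1(G)=h(G)$. Our first result holds for all graphs. The number of components in it depends on neither the order nor the chromatic number of the graph.

\begin{theorem}\label{split}
For every $0<\epsilon<1$ there is an integer $c=O(\epsilon^{-6})$ such that every graph $G$ satisfies
$$\psi_c(G)\geq(1-\epsilon)\chi_f(G).$$
\end{theorem}

Complete graphs show that the coefficient $1$ cannot be increased, and Ryan's graphs show that we cannot take $c=1$.

In a highly connected graph one can hope to join up the components. Kostochka \cite{Ko} and Thomason \cite{Th} proved that average degree of order $k\sqrt{\log k}$ forces a $K_k$ minor. However, connectivity $Ck$ by itself does not force a clique minor of order proportional to $k$. The obstructions are dense graphs with sublinear Hadwiger number, such as random graphs \cite{BCE} and the explicit graphs of \cite{Fox}. Linear connectivity does suffice when the number of vertices is extremely large in terms of $k$, by a theorem of B\"ohme, Kawarabayashi, Maharry and Mohar \cite{BKMM}. Norin and Postle \cite{NP} showed that $k(\log k)^{O(1)}$ vertices are enough if the connectivity is at least $k(\log k)^{\beta}$ with $\beta>1/4$. Our second result needs only linear connectivity and makes no assumption on the number of vertices.

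\begin{theorem}\label{conn}
For every $0<\epsilon<1$ there is $C$ such that, for every positive integer $k$, every $Ck$-connected graph $G$ with $\chi_f(G)\geq k$ satisfies
$$h(G)\geq(1-\epsilon)k.$$
\end{theorem}

In other words, $\chi_f\le(1+o(1))h$ whenever the connectivity is much larger than $h$. We know of no earlier bound better than $2h$ in this range. In particular, such graphs have independent sets of size $(1-o(1))n/h$, as Hadwiger's conjecture predicts.

Theorem \ref{conn} is sharp in two ways. First, take a random graph on $n$ vertices with edge probability $1/2$, and add a clique on $k$ of its vertices, where $n/\sqrt{\log n}\ll k\ll n$. The resulting graph has connectivity $\Omega(n)$, fractional chromatic number at least $k$, and Hadwiger number $(1+o(1))k$. So the coefficient $1$ is best possible.

Second, the connectivity cannot be $o(k)$. A graph with independence number $2$ and clique number $\omega$ has $h\geq(n+\omega)/3$ by \cite{PST}, so Ryan's graphs have $\omega=o(n)$. Deleting a cutset from such a graph leaves two cliques. With $k=\lfloor n/2\rfloor$, these graphs are therefore $(2-o(1))k$-connected, and yet $h=(\frac23+o(1))k$.

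Our results are asymptotic, and they concern the fractional chromatic number. We have not been able to remove either restriction, but we expect that both can be removed.

\begin{conjecture}\label{conj}
There is an absolute constant $c$ such that $\psi_c(G)\geq\chi(G)$ for every graph $G$.
\end{conjecture}

\vspace{0.1cm}
\noindent {\bf Organization:} Section \ref{sec2} contains the proof of Theorem \ref{split}. In Section \ref{sec3} we show that the relevant structure can be found on polynomially many vertices, and we use this to prove Theorem \ref{conn}. The last section lists some open problems.

\section{Branch sets with few components}\label{sec2}

A {\it weight function} on $G$ is a map $w:V(G)\to\mathbb{Q}_{\geq0}$. We write $w(X)$ for the total weight of a set $X$, and $\alpha_w(G)$ for the largest weight of an independent set. By linear programming duality, $\chi_f(G)$ is the maximum of $w(V(G))/\alpha_w(G)$ over nonzero $w$. The only outside result used in this section is the following weighted form of an argument of Duchet and Meyniel \cite{DM}.

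\begin{theorem}[Reed and Seymour \cite{RS}]\label{eggs}
For every graph $G$ and weight function $w$, there is a partition of $V(G)$ into connected sets such that each part $X$ contains an independent set of weight at least $w(X)/2$, and contracting the parts gives a chordal graph.
\end{theorem}

Chordal graphs are perfect. Hence some family of at least $w(V(G))/(2\alpha_w(G))$ of these parts is pairwise touching. In particular, $\chi_f(G)\le 2h(G)$.

The factor $2$ is lost because half the weight of each part may be spent on connecting it. We show that this waste can be made arbitrarily small, unless the graph has many disjoint large clique minors. The first lemma deals with the latter case. Covering all pairs of branch sets by many smaller minors is an idea used by Norin, Postle and Song \cite{NPS}.

\begin{lemma}\label{many}
Let $m\geq2$ be an integer and let $k\geq m$. If $G$ has $m^2$ disjoint vertex sets, each inducing a graph with Hadwiger number at least $4k/m$, then $\psi_m(G)\geq k$.
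\end{lemma}

\begin{proof}
Let $q=\lceil k/m\rceil\le 2k/m$, and take $m$ groups of $q$ labels. Assign a different one of the given sets to each pair of groups. Choose a $K_{2q}$ model in that set, and mark its branch sets with the $2q$ labels of the two groups. For each label, take the union of the $m-1$ branch sets that carry it. Any two labels occur in a common model, so these $mq\geq k$ unions touch pairwise.
\end{proof}

The next lemma cuts a large part down to a prescribed weight.

\begin{lemma}\label{cut}
Let $\gamma>0$, and let $X$ be a connected set with $w(X)\geq4\gamma$ in which every vertex has weight less than $\gamma$. If $Y\subseteq X$ and $w(Y)\geq w(X)/2$, then there is a connected set $B\subseteq X$ with $w(B)\le3\gamma$ and $w(B\cap Y)\geq\gamma/4$.
\end{lemma}

\begin{proof}
Take a rooted spanning tree of $G[X]$, and repeat the following step while the current tree has weight at least $\gamma$. Among the vertices whose subtree has weight at least $\gamma$, let $v$ be one farthest from the root. The subtree at each child of $v$ has weight less than $\gamma$. If these subtrees have total weight at least $\gamma$, remove a minimal collection of them with total weight at least $\gamma$. Otherwise remove the whole subtree at $v$. In both cases the removed set $Q$ satisfies $\gamma\le w(Q)<2\gamma$, and $Q\cup\{v\}$ is connected.

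What remains at the end has weight less than $\gamma\le w(X)/4$. So the removed sets together meet $Y$ in weight at least $w(X)/4$, and one of them has $w(Q\cap Y)\geq w(Q)/4\geq\gamma/4$. Take $B=Q\cup\{v\}$ for this set.
\end{proof}

For the rest of the section, fix $0<\epsilon<1$ and put
$$m=\left\lceil\frac{3072}{\epsilon^2}\right\rceil,\qquad \gamma=\frac{\epsilon}{4m^2},\qquad c=\left\lceil\frac{4}{\epsilon\gamma}\right\rceil.$$
Then $c\geq m$ and $c=O(\epsilon^{-6})$. Call a connected set $A$ {\it efficient} if it contains an independent set $I$ with
$$w(I)\geq\gamma\qquad\text{and}\qquad w(A\setminus I)\le\frac{\epsilon}{4}\,w(I).$$
The following lemma is the main step. We find efficient sets by attaching an independent set of neighbors to a small connected set, as Fox \cite{Fo10} did in the unweighted setting. The absence of clique minors of small weight will make this independent set much heavier than the set it is attached to.

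\begin{lemma}\label{efficient}
Let $k\geq m$ and $t=4k/m$, and suppose $\alpha_w(G)\le1$. Let $U$ be a vertex set with $w(U)\geq\epsilon k/4$ such that $h(G[X])<t$ for every $X\subseteq U$ with $w(X)\le\gamma k$. Then $U$ contains an efficient set.
\end{lemma}

\begin{proof}
A vertex of weight at least $\gamma$ is an efficient set, so we may assume that every vertex of $U$ has weight less than $\gamma$. For $J\subseteq U$, write $N[J]$ for the set of vertices of $U$ that are in $J$ or have a neighbor in $J$.

We first pass to a subset in which independent sets expand. Let $I_0\subseteq U$ be an independent set, possibly empty, that is maximal under inclusion subject to $w(N[I_0])\le(\epsilon k/8)w(I_0)$. Put $U'=U\setminus N[I_0]$. As $w(I_0)\le1$, we have $w(U')\geq\epsilon k/8$. If $J\subseteq U'$ is nonempty and independent, then $I_0\cup J$ is independent. The maximality of $I_0$ therefore gives
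\begin{equation}\label{expand}
w(N[J]\cap U')>\frac{\epsilon k}{8}\,w(J).
\end{equation}

Apply Theorem \ref{eggs} to $G[U']$. There are at least $w(U')/2\geq\epsilon k/16\geq t$ pairwise touching parts. Suppose that every part has weight less than $4\gamma$. Then $\lceil t\rceil\le2t$ pairwise touching parts form a clique model of total weight at most $8\gamma t\le\gamma k$, contrary to the hypothesis. So some part has weight at least $4\gamma$. By Lemma \ref{cut}, it contains a connected set $B$ with $w(B)\le3\gamma$, which in turn contains an independent set $J$ with $w(J)\geq\gamma/4$.

By (\ref{expand}), the set $N[J]$ has weight more than $\epsilon\gamma k/32$. Let $X$ be a minimal subset of $N[J]$ with weight at least $\epsilon\gamma k/32$. Then $w(X)\le\epsilon\gamma k/32+\gamma\le\gamma k$, so $h(G[X])<t$ and hence $\chi_f(G[X])\le2t$. It follows that $X$ contains an independent set $I$ with
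$$w(I)\geq\frac{w(X)}{2t}\geq\frac{\epsilon\gamma m}{256}\geq\frac{12\gamma}{\epsilon}.$$
Every vertex of $I$ is in $B$ or has a neighbor in $B$, so $A=B\cup I$ is connected. Finally, $w(I)\geq\gamma$ and $w(A\setminus I)\le3\gamma\le\epsilon w(I)/4$.
\end{proof}

\vspace{0.1cm}
\noindent {\bf Proof of Theorem \ref{split}:} Let $k=\chi_f(G)$. We may assume that $G$ has an edge. Suppose first that $k\le m$. Take $\lceil k\rceil$ classes of an optimal proper coloring. They touch pairwise. Keeping only the ends of one edge for each pair of classes gives an $m$-split model of order $\lceil k\rceil$.

Now let $k>m$, and choose $w$ with $\alpha_w(G)=1$ and $w(V(G))=k$. Take a maximal family of disjoint sets $X$ with $w(X)\le\gamma k$ and $h(G[X])\geq4k/m$. If it has at least $m^2$ members, we are done by Lemma \ref{many}. Otherwise its union has weight at most $m^2\gamma k=\epsilon k/4$.

Among the remaining vertices, take a maximal family $A_1,\ldots,A_M$ of disjoint efficient sets, with corresponding independent sets $I_1,\ldots,I_M$. By Lemma \ref{efficient}, the vertices that belong to neither family have total weight less than $\epsilon k/4$. The sets $A_i\setminus I_i$ have total weight at most $\epsilon k/4$. Thus
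$$\sum_{i=1}^M w(I_i)\geq\Bigl(1-\frac{3\epsilon}{4}\Bigr)k\qquad\text{and}\qquad M\le\frac{k}{\gamma}.$$

Divide $A_1,\ldots,A_M$ into as few classes as possible so that no two sets in the same class touch. The unions of any two classes touch, since otherwise the two classes could be merged. The sets $I_i$ belonging to one class have an independent union, which has weight at most $1$. So there are at least $(1-3\epsilon/4)k$ classes. At most $M/c\le\epsilon k/4$ of them contain more than $c$ of the sets $A_i$. The unions of the other classes form a $c$-split model of order at least $(1-\epsilon)k$. \qed

\section{Clique minors in highly connected graphs}\label{sec3}

To deduce Theorem \ref{conn}, we set aside a random set of vertices, find a split model that avoids it, and use it to join the components. Random sets are used in a similar way in the proof of the linear list Hadwiger theorem \cite{OA2}. The difficulty is that a random subset of a $Ck$-connected graph need not be connected when the graph has more than exponentially many vertices. We get around this by confining the split model to a set of size polynomial in $k$.

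Throughout this section, $k$ is a sufficiently large integer. We use the following known results.

\begin{enumerate}
\item[(A)] An $n$-vertex graph with no $K_k$ minor has $O(nk\sqrt{\log k})$ edges \cite{Ko,Th}, and so at most $k^2n$ edges.

\item[(B)] An $n$-vertex graph with no $K_k$ minor has a set of at most $k^{3/2}\sqrt n$ vertices whose deletion leaves components with at most $2n/3$ vertices \cite{AST}. Apply this repeatedly to components with more than $s$ vertices. The components that are split and have order in $(s(3/2)^i,s(3/2)^{i+1}]$ are disjoint, so at most $6k^{3/2}n/\sqrt s$ vertices are deleted in all. Taking $s=k^{12}$, we can delete at most $n/(8k^4)$ vertices so that every component has at most $k^{12}$ vertices.

\item[(C)] A graph with average degree at least $4\ell$ has an $\ell$-connected subgraph \cite{Ma}. In a $10r$-connected graph, any $r$ disjoint pairs of vertices can be joined by disjoint paths \cite{TW}.

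\item[(D)] There is an absolute constant $\beta$ with the following property \cite{CGGHK}. Let $H$ be a $\kappa$-connected graph on $n$ vertices, and let $W$ contain each vertex independently with probability $p$, where $\kappa p^2\geq\beta\log n$. Then $H[W]$ has connectivity at least $\kappa p^2/\beta$ with probability tending to $1$ as $n\to\infty$.

\item[(E)] For every graph $G$ and $X\subseteq V(G)$ there is a set $Z\supseteq X$ of $O(|X|^3)$ vertices such that, for all $T,T',R\subseteq X$, some minimum set of vertices meeting every $T$--$T'$ path in $G-R$ is contained in $Z$. This is the cut covering theorem of Kratsch and Wahlstr\"om \cite{KW}.
\end{enumerate}

For an integer $t$ with $2\le t\le k$, a {\it thick $K_t$} consists of $t$ branch vertices together with $k$ common neighbors for each pair of them, all of these vertices being distinct. It has at most $k^3$ vertices and contains a $K_t$ minor. The next lemma uses a standard contraction argument; see for example \cite{OOW}.

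\begin{lemma}\label{thick}
Let $H$ have no $K_k$ minor and no thick $K_t$. If $S$ and $Y$ are disjoint vertex sets and every vertex of $Y$ has at least $t$ neighbors in $S$, then $|Y|\le k^3|S|$.
\end{lemma}

\begin{proof}
Go through the vertices of $Y$ in turn. Assign each one to a pair of its neighbors in $S$ that has so far received fewer than $k$ vertices. Such a pair always exists, since otherwise any $t$ of its neighbors in $S$ would be the branch vertices of a thick $K_t$. The pairs that receive a vertex are the edges of a minor of $H$ with vertex set $S$. By (A) there are at most $k^2|S|$ of them, and each receives at most $k$ vertices.
\end{proof}

We can now show that a large fractional chromatic number always has a small witness.

\begin{lemma}\label{local}
Let $H$ have no $K_k$ minor and no thick $K_t$. If every subgraph of $H$ with at most $k^{12}$ vertices has fractional chromatic number at most $t$, then $\chi_f(H)\le8t$.
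\end{lemma}

\begin{proof}
Let $w$ be a weight function. We may assume that $0<w(v)\le1$ for all $v$. Put $D=k^4$ and
$$V_j=\{v: D^{-j-1}<w(v)\le D^{-j}\}\qquad(j\geq0).$$
Let $V^*$ be the union of the classes with even index or of those with odd index, whichever is heavier.

For each class $V_j\subseteq V^*$, let $S_j$ be the union of the classes in $V^*$ with smaller index. Let $Y_j$ be the set of vertices of $V_j$ with at least $t$ neighbors in $S_j$. A vertex $v\in V_i$ can lie in $S_j$ only if $j\geq i+2$, and $\sum_{j\geq i+2}D^{-j}\le2w(v)/D$. Lemma \ref{thick} therefore gives
$$\sum_j w(Y_j)\le k^3\sum_j D^{-j}|S_j|\le\frac{2k^3}{D}\,w(V^*)\le\frac{w(V^*)}{4}.$$
By (B), there is a set $Z_j\subseteq V_j$ of at most $|V_j|/(8D)$ vertices such that every component of $H[V_j\setminus Z_j]$ has at most $k^{12}$ vertices. Weights in $V_j$ differ by a factor less than $D$, so $w(Z_j)\le w(V_j)/8$. Let $V'$ be obtained from $V^*$ by deleting all the sets $Y_j$ and $Z_j$. Then $w(V')\geq w(V(H))/4$.

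We assign to each vertex of $V'$ a finite union of subintervals of $[0,2t)$ of total length $1$, so that adjacent vertices receive disjoint sets. The argument is the one showing that fractional choosability equals the fractional chromatic number \cite{ATV}. Treat the classes in increasing order of $j$, and let $Q$ be a component of $H[V_j\cap V']$. Each $v\in Q$ has fewer than $t$ neighbors in earlier classes, so the set $L(v)$ of points not used on these neighbors has length at least $t$. Cut $[0,2t)$ into finitely many intervals, each contained in or disjoint from each $L(v)$. As $\chi_f(H[Q])\le t$, every such interval $P$ carries a scaled fractional coloring of $H[Q]$ that gives each vertex length $|P|/t$. Let $v$ keep its share of the intervals contained in $L(v)$. These shares have total length at least $1$, and we trim them to length exactly $1$.

The vertices that receive a uniformly random point of $[0,2t)$ form an independent set of expected weight $w(V')/(2t)\geq w(V(H))/(8t)$. Since $w$ was arbitrary, $\chi_f(H)\le8t$.
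\end{proof}

We also need a small highly connected subgraph in which to link paths. A much better bound on its order is due to Delcourt and Postle \cite{DP}, but the following is enough here.

\begin{lemma}\label{hub}
If $G$ has no $K_k$ minor and has minimum degree at least $\kappa\geq2k$, then $G$ has a $\lfloor\kappa/16\rfloor$-connected subgraph with at most $k^{12}$ vertices.
\end{lemma}

\begin{proof}
Let $n=|V(G)|$, and let $Z$ be the set of at most $n/(8k^4)$ vertices given by (B). By Lemma \ref{thick} with $t=k$, at most $n/(8k)$ vertices outside $Z$ have $k$ or more neighbors in $Z$. So at least $n/2$ vertices of $G-Z$ have degree at least $\kappa/2$ in $G-Z$. Hence some component of $G-Z$ has average degree at least $\kappa/4$, and (C) applies to it.
\end{proof}

The next lemma turns split models into clique models.

\begin{lemma}\label{link}
For every $0<p<1$ and positive integer $c$ there is an integer $C$ such that the following holds. Let $G$ be a $Ck$-connected graph with no $K_k$ minor, and let $X_0$ be a set of at most $k^{13}$ vertices. Let $W$ contain each vertex of $G$ independently with probability $p$. With probability tending to $1$ as $k\to\infty$, every $c$-split model of order $q\le k$ in $G[X_0\setminus W]$ extends to a $K_q$ model in $G$.
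\end{lemma}

\begin{proof}
Let $C$ be large in terms of $p$ and $c$, and put $\kappa=Ck$. We may assume that $X_0$ is nonempty. Let $J$ be the subgraph given by Lemma \ref{hub}. Let $X$ consist of $X_0$, $V(J)$, and $\kappa$ neighbors of each vertex of $X_0$. Then $\kappa<|X|\le k^{15}$, and the set $Z\supseteq X$ given by (E) has $O(k^{45})$ vertices.

Define a graph $G^*$ on $Z$ by joining two vertices if $G$ has a path between them with no internal vertex in $Z$. For $S\subseteq Z$, a path in $G-S$ between two vertices of $Z$ gives a path between them in $G^*-S$. So $G^*$ is $\kappa$-connected.

Put $J'=V(J)\cap W$. Both $G^*$ and $J$ have order polynomial in $k$. By (D) and the Chernoff bound, the following hold with probability tending to $1$:
\begin{enumerate}
\item[(i)] the graphs $G^*[Z\cap W]$ and $J[J']$ are $10ck$-connected;
\item[(ii)] every vertex of $X_0$ has at least $2ck$ neighbors in $X\cap W$.
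\end{enumerate}

Assume (i) and (ii), and consider a $c$-split model of order $q\le k$ in $G[X_0\setminus W]$. Choose pairs of vertices $(u_1,v_1),\ldots,(u_r,v_r)$ with $r\le ck$, each pair inside one set of the model, such that joining every $u_i$ to $v_i$ would make all the sets connected. By (ii), we can choose $2r$ distinct vertices $u_i',v_i'\in X\cap W$ with $u_i'$ adjacent to $u_i$ and $v_i'$ adjacent to $v_i$. Let $T$ be the set of these vertices, and let $R=X\setminus W$.

We claim that $G-R$ has $2r$ disjoint $T$--$J'$ paths. If not, then by Menger's theorem and (E), some set $S\subseteq Z$ with $|S|<2r$ meets every $T$--$J'$ path in $G-R$. By (i), the graph $G^*[Z\cap W]-S$ has a path from $T\setminus S$ to $J'\setminus S$. Replace each edge of this path by a path of $G$ with no internal vertex in $Z$. The resulting walk avoids both $R$ and $S$, a contradiction.

We may take each of the $2r$ paths to meet $J'$ only in its last vertex. By (i) and (C), their last vertices can be joined in the required pairs by disjoint paths in $J[J']$. This gives disjoint paths from $u_i'$ to $v_i'$ in $G-R$, for $1\le i\le r$. They avoid the split model, which lies in $R$. Adding the $i$th path to the set containing $u_i$ and $v_i$ gives a $K_q$ model.
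\end{proof}

\vspace{0.1cm}
\noindent {\bf Proof of Theorem \ref{conn}:} Put $p=\epsilon/8$ and $m=\lceil1024/\epsilon\rceil$. Let $c\geq m$ be large enough for Theorem \ref{split} to hold with $\epsilon/2$ in place of $\epsilon$, and let $C$ be given by Lemma \ref{link}. It is enough to treat all sufficiently large $k$. Indeed, by the Kostochka--Thomason theorem we can afterwards increase $C$ so that connectivity $Ck$ forces a $K_k$ minor for each of the remaining values of $k$.

We may assume that $G$ has no $K_k$ minor. Let $W$ be the random set of Lemma \ref{link}, and put $t=\lceil16k/m\rceil$, so that $8t\le\epsilon k/4$. Call a set $X$ {\it rich} if it is the vertex set of a thick $K_t$, or if $|X|\le k^{12}$ and $\chi_f(G[X])>t$.

We claim that for every rich set $X$,
\begin{equation}\label{survive}
\Pr\bigl[h(G[X\setminus W])\geq t/4\bigr]\geq1/2.
\end{equation}
Suppose that $\chi_f(G[X])>t$, and fix an optimal weight function on $G[X]$. By Markov's inequality, with probability at least $1-2p$ the set $W$ takes at most half of the weight. Then $\chi_f(G[X\setminus W])\geq t/2$, and so $h(G[X\setminus W])\geq t/4$. Suppose instead that $X$ is the vertex set of a thick $K_t$. With probability at least $1-2p-k^2p^k$, at least half of the branch vertices avoid $W$ and every pair of branch vertices keeps one of its $k$ common neighbors. Then $h(G[X\setminus W])\geq t/2$. This proves (\ref{survive}).

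Independently of $W$, choose disjoint rich sets one at a time, stopping when there are $4m^2$ of them or no further one exists. Their union $X_0$ has at most $4m^2k^{12}\le k^{13}$ vertices.

Suppose first that we found $4m^2$ rich sets. By (\ref{survive}), the expected number of them with $h(G[X\setminus W])\geq t/4$ is at least $2m^2$. So with probability at least $1/3$ this holds for at least $m^2$ of them. As $t/4\geq4k/m$, Lemma \ref{many} then gives a $c$-split model of order $k$ in $G[X_0\setminus W]$. With positive probability the conclusion of Lemma \ref{link} holds as well. Then $G$ has a $K_k$ minor, a contradiction.

Hence $G-X_0$ contains no rich set, and Lemma \ref{local} gives $\chi_f(G-X_0)\le8t$. Therefore
$$\chi_f(G[X_0])\geq\chi_f(G)-8t\geq(1-\epsilon/4)k.$$
Fix an optimal weight function on $G[X_0]$. With probability at least $1/2$, the set $W$ takes at most a $2p$ fraction of the weight. In that event
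$$\chi_f(G[X_0\setminus W])\geq(1-2p)(1-\epsilon/4)k\geq(1-\epsilon/2)k,$$
and Theorem \ref{split} gives a $c$-split model of order $\lceil(1-\epsilon)k\rceil$ in $G[X_0\setminus W]$. With positive probability Lemma \ref{link} also applies, and it extends this model to a clique model in $G$. \qed

\section{Concluding remarks}

\noindent $\bullet$ It would be very interesting to replace $\chi_f$ by $\chi$ in Theorems \ref{split} and \ref{conn}. Our proof discards a set of small weight, and such a set may still have large chromatic number.

\vspace{0.1cm}

\noindent $\bullet$ We know of no graph for which Conjecture \ref{conj} fails with $c=2$. It holds with $c=2$ for all graphs with independence number $2$, since their color classes have at most two vertices. Even the asymptotic bound of Theorem \ref{split} with $c$ independent of $\epsilon$ would be of interest.

\vspace{0.1cm}

\noindent $\bullet$ By Theorem \ref{conn}, any counterexample to Wood's conjecture that $\chi_f\le\frac32h$ has connectivity $O(h)$. Since $h_f\geq h$, the theorem also gives $\chi_f\le(1+o(1))h_f$ for highly connected graphs. This is an asymptotic, doubly fractional form of the inequality proposed by Seymour and Fox.

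\vspace{0.1cm}

\noindent $\bullet$ We do not know whether the constant $C$ in Theorem \ref{conn} has to depend on $\epsilon$. The only lower bound we have is $C\geq2$ for $\epsilon<1/3$.

\vspace{0.1cm}

\noindent $\bullet$ Our methods do not address the problem, raised in \cite{Fox}, of explicitly constructing dense $n$-vertex graphs with Hadwiger number $O(n/\sqrt{\log n})$.

\begin{thebibliography}{99}

\bibitem{AST} N. Alon, P. Seymour, and R. Thomas, A separator theorem for nonplanar graphs, {\it J. Amer. Math. Soc.} {\bf 3} (1990).

\bibitem{ATV} N. Alon, Zs. Tuza, and M. Voigt, Choosability and fractional chromatic numbers, {\it Discrete Math.} {\bf 165/166} (1997).

\bibitem{BKMM} T. B\"ohme, K. Kawarabayashi, J. Maharry, and B. Mohar, Linear connectivity forces large complete bipartite minors, {\it J. Combin. Theory Ser. B} {\bf 99} (2009).

\bibitem{BCE} B. Bollob\'as, P. A. Catlin, and P. Erd\H{o}s, Hadwiger's conjecture is true for almost every graph, {\it European J. Combin.} {\bf 1} (1980).

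\bibitem{CGGHK} K. Censor-Hillel, M. Ghaffari, G. Giakkoupis, B. Haeupler, and F. Kuhn, Tight bounds on vertex connectivity under sampling, {\it ACM Trans. Algorithms} {\bf 13} (2017).

\bibitem{DP} M. Delcourt and L. Postle, Reducing linear Hadwiger's conjecture to coloring small graphs, {\it J. Amer. Math. Soc.} {\bf 38} (2025).

\bibitem{DM} P. Duchet and H. Meyniel, On Hadwiger's number and the stability number, {\it Ann. Discrete Math.} {\bf 13} (1982).

\bibitem{Fo10} J. Fox, Complete minors and independence number, {\it SIAM J. Discrete Math.} {\bf 24} (2010).

\bibitem{Fox} J. Fox, Constructing dense graphs with sublinear Hadwiger number, arXiv:1108.4953.

\bibitem{Ko} A. V. Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, {\it Combinatorica} {\bf 4} (1984).

\bibitem{KW} S. Kratsch and M. Wahlstr\"om, Representative sets and irrelevant vertices: new tools for kernelization, {\it J. ACM} {\bf 67} (2020).

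\bibitem{Ma} W. Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte, {\it Abh. Math. Sem. Univ. Hamburg} {\bf 37} (1972).

\bibitem{No} S. Norin, preprint, arXiv:2612.26943.

\bibitem{NP} S. Norin and L. Postle, Connectivity and choosability of graphs with no $K_t$ minor, {\it J. Combin. Theory Ser. B} {\bf 158} (2023).

\bibitem{NPS} S. Norin, L. Postle, and Z.-X. Song, Breaking the degeneracy barrier for coloring graphs with no $K_t$ minor, {\it Adv. Math.} {\bf 422} (2023).

\bibitem{NS} S. Norin and R. Steiner, A proof of the linear Hadwiger conjecture, arXiv:2610.05291.

\bibitem{OA1} OpenAI, A counterexample to Hadwiger's conjecture, preprint, 2026.

\bibitem{OA2} OpenAI, A linear list-coloring bound in terms of the Hadwiger number, preprint, 2026.

\bibitem{OOW} P. Ossona de Mendez, S. Oum, and D. R. Wood, Defective colouring of graphs excluding a subgraph or minor, {\it Combinatorica} {\bf 39} (2019).

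\bibitem{PST} M. D. Plummer, M. Stiebitz, and B. Toft, On a special case of Hadwiger's conjecture, {\it Discuss. Math. Graph Theory} {\bf 23} (2003).

\bibitem{RS} B. Reed and P. Seymour, Fractional colouring and Hadwiger's conjecture, {\it J. Combin. Theory Ser. B} {\bf 74} (1998).

\bibitem{Ry} Ryan, The Duchet--Meyniel bound is asymptotically sharp for graphs with independence number two, preprint, 2026.

\bibitem{TW} R. Thomas and P. Wollan, An improved linear edge bound for graph linkages, {\it European J. Combin.} {\bf 26} (2005).

\bibitem{Th} A. Thomason, An extremal function for contractions of graphs, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 95} (1984).

\bibitem{Wo} D. R. Wood, Hadwiger's conjecture and chordal partitions, arXiv:2612.31855.

\end{thebibliography}

\end{document}
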